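\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Lie}{\operatorname{Lie}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[The moment map for coupled cscK metrics]{On the moment map for coupled
constant scalar curvature K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

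\begin{abstract}
We give a short, self-contained proof of the theorem of Datar and Pingali that
coupled cscK metrics are the zeros of a moment map. Over a ball, the scalar
curvature and all the coupling terms combine, up to a constant, into one Hermitian
quadratic expression in a unit $(n,0)$-form, and this can be differentiated in one
line. Only the formulae of Cartan and Stokes and some linear algebra are needed. In
particular, the theorem of Fujiki and Donaldson is not assumed, and is recovered as
a special case.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the moment map property
of the coupled cscK equations of Datar and Pingali \cite{DP}. Let $M$ be a compact
connected K\"ahler manifold of dimension $n$, let $L_0,\dots,L_m$ be ample line
bundles on it, and put $L=L_0\otimes\cdots\otimes L_m$ and $V_i=(2\pi L_i)^n/n!$.
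K\"ahler forms $\omega_i\in 2\pi c_1(L_i)$ are called \emph{coupled cscK metrics} if
\begin{equation}\label{ccsck}
\frac{\omega_0^n}{V_0}=\cdots=\frac{\omega_m^n}{V_m},\qquad
S_{\omega_0}=\tr_{\omega_0}\omega+\hat S,
\end{equation}
where $\omega=\omega_0+\cdots+\omega_m$, the scalar curvature is
$S_{\omega_0}=\tr_{\omega_0}\Ric(\omega_0)$, and
\[
\hat S=n\,\frac{(-K_M-L)\cdot L_0^{n-1}}{L_0^n}.
\]
For $m=0$ this is the cscK equation. For $L=-K_M$ it is the coupled
K\"ahler--Einstein system of Hultgren and Witt Nystr\"om \cite{HW}.

Fix $\omega_0$, and fix Hermitian metrics on $L_1,\dots,L_m$. Let $\sJ$ be the space
of almost complex structures compatible with $\omega_0$, let $\sA_i$ be the space of
unitary connections on $L_i$, and write $\omega_i=\ii F_{A_i}$ for $A_i\in\sA_i$. Let
\[
\sM\subset\sN:=\sJ\times\sA_1\times\cdots\times\sA_m
\]
be the set where $J$ is integrable and every $\omega_i$ is a positive $(1,1)$-form.
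It carries the almost complex structure $\mathbf I$ and the two-form $\Omega$ of
\cite{DP}, which we recall in Section \ref{sec:moment} (see Remark
\ref{rem:normalization} for their normalization). Finally, let $\sG$ be the group of
unitary automorphisms $g_1\oplus\cdots\oplus g_m$ of $L_1\oplus\cdots\oplus L_m$ that
cover Hamiltonian diffeomorphisms of $(M,\omega_0)$. We prove the main theorem of
\cite{DP}.

\begin{thm}[Datar--Pingali]\label{thm:main}
The form $\Omega$ is a symplectic form on $\sM$ compatible with $\mathbf I$, and the
action of $\sG$ on $(\sM,\Omega)$ is Hamiltonian. It has an equivariant moment map
$\mu:\sM\to\Lie(\sG)^*$ that vanishes at $(J,A_1,\dots,A_m)$ if and only if the
$(1,1)$-forms $\omega_0,\dots,\omega_m$ are coupled cscK metrics on $(M,J)$.
\end{thm}

The proof in \cite{DP} has three ingredients: a computation for the Monge--Amp\`ere
terms, which goes back to Fine \cite{Fine}; a lemma of Garc\'ia-Fern\'andez \cite{GF}
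on the variation of the coupling terms; and the theorem of Fujiki \cite{Fujiki} and
Donaldson \cite{Don1} that the scalar curvature is a moment map. The third is the
hardest, and is quoted there. Other proofs of it linearize the Ricci form using an
auxiliary connection on $TM$ \cite{GST}, or use equivariant Chern--Weil theory on a
universal family \cite{DH}. Lee \cite{Lee} gives a different moment map setting for
\eqref{ccsck}, and both settings are reviewed in \cite{FS}.

We keep the first ingredient and replace the other two by a single observation. The
moment map identity is linear in $\xi\in\Lie(\sG)$, so we may suppose that $\xi$ is
supported over a ball. There $J$ is described by an $(n,0)$-form $\sigma$ of unit
length, and one integration by parts shows that
\[
\mu(\xi)=(\text{Monge--Amp\`ere terms})+\ii\int\pair{\sL_\zeta\sigma}{\sigma}
+\text{constant},
\]
where $\zeta$ is the vector field on $M$ underlying $\xi$, and $\pair{\cdot}{\cdot}$
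is the Hermitian wedge pairing of $n$-forms. No curvature and no coupling is left in
the middle term. It is the moment map of a \emph{linear} action, so its derivative is
immediate. We never have to linearize the scalar curvature.

\begin{rem}
The space $\sM$, the group (modelled on \cite{GF,AGG}) and the formula for $\mu$ are
those of \cite{DP}. The pairing on $n$-forms, the content of Lemma \ref{lem:algebra},
and the idea of using a linear action on $n$-forms are taken from Donaldson
\cite{Don2}. He uses them on Fano manifolds to build a different symplectic form,
whose moment map is not the scalar curvature. Goto \cite{Goto} treats scalar
curvature as a moment map in generalized K\"ahler geometry by means of local pure
spinors, which play the role of our $\sigma$. The relation between $n$-forms and
complex structures is also developed in an appendix of \cite{GST}. Our contribution is
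the local formula above and the proof that it gives. No result of these papers is used
below.
\end{rem}

In Section \ref{sec:forms} we prove three identities for differential forms, and in
Section \ref{sec:moment} we deduce Theorem \ref{thm:main}. The results of \cite{DP}
on $K$-polystability and deformations are not discussed.

\section{Unit $(n,0)$-forms and the scalar curvature}\label{sec:forms}

We write $\tau^{[k]}=\tau^k/k!$ (zero if $k<0$) and $\rho=\omega_0^{[n]}$, so that
$(\tr_{\omega_0}\tau)\rho=\tau\wedge\omega_0^{[n-1]}$ for a two-form $\tau$. An
endomorphism $B$ of $TM$ acts on one-forms by $Be=e\circ B$, and \emph{endomorphisms
are always multiplied as operators on one-forms}. The tangent space $T_J\sJ$ consists
of the $B$ that anticommute with $J$ and are symmetric for $\omega_0(\cdot,J\cdot)$.
On complex $n$-forms we use the Hermitian pairing
\[
\pair{\phi}{\psi}=(\ii)^{n^2}\phi\wedge\overline\psi,
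\]
which takes values in forms of top degree.

Let $J\in\sJ$, not necessarily integrable, and let $U\subset M$ be a ball. Choose a
unitary coframe on $U$, that is, $(1,0)$-forms $e^1,\dots,e^n$ with
$\omega_0=\ii\sum e^j\wedge\bar e^j$. This can be done smoothly in local families of
$J$. We call $\sigma=e^1\wedge\cdots\wedge e^n$ a \emph{unit form}; it satisfies
$\pair\sigma\sigma=\rho$. The form $d\sigma$ has components only of types $(n,1)$ and
$(n-1,2)$, so there is a unique real one-form $\alpha$ with
\begin{equation}\label{alpha}
d\sigma=\ii\,\alpha\wedge\sigma+\nu,\qquad \nu\text{ of type }(n-1,2).
\end{equation}
Replacing $\sigma$ by $e^{\ii u}\sigma$ replaces $\alpha$ by $\alpha+du$. Thus
$\ii\alpha$ is the connection form of a unitary connection on $\Lambda^{n,0}$, and
$d\alpha$ is a global two-form representing $2\pi c_1(M,J)$. This class does not
depend on $J$, since $\sJ$ is connected. We set
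\[
S_J=\tr_{\omega_0}d\alpha .
\]
If $J$ is integrable, we can take $\sigma=e^{\varphi/2}dz^1\wedge\cdots\wedge dz^n$
in holomorphic coordinates, where $e^\varphi$ is the determinant of the metric. Then
$\alpha=\frac{\ii}{2}(\partial\varphi-\dbar\varphi)$ and
$d\alpha=-\ii\partial\dbar\varphi=\Ric(\omega_0)$, so $S_J$ is the scalar curvature
in \eqref{ccsck}.

\begin{lem}\label{lem:algebra}
Consider two variations of $J$, with derivatives $B,B'\in T_J\sJ$, each accompanied by
a variation of the unitary coframe $(e^j)$. Let $\dot\sigma$ and $\sigma'$ be the
resulting derivatives of $\sigma$. Then
\[
\tfrac14\tr(JBB')\,\rho=-2\Im\pair{\dot\sigma}{\sigma'}.
\]
\end{lem}

\begin{proof}
Write $\dot e^j=\sum_k(p_{jk}e^k+s_{jk}\bar e^k)$ for the first variation, and use
$p',s'$ for the second. Put $q=\sum_{j,k}s_{jk}\overline{s'_{kj}}$. Differentiating
$Je^j=\ii e^j$ gives $Be^j=2\ii\sum_k s_{jk}\bar e^k$, and likewise for $B'$. Hence
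$BB'e^j=4\sum_{k,l}s'_{jk}\overline{s_{kl}}\,e^l$, and
\[
\tr(JBB')=2\Re\big(4\ii\,\bar q\big)=8\Im q.
\]
On the other hand $\dot\sigma=(\tr p)\sigma+\sum s_{jk}\sigma_{jk}$, where
$\sigma_{jk}$ is $\sigma$ with the factor $e^j$ replaced by $\bar e^k$. We have
$\pair{\sigma_{jk}}{\sigma}=0$. Also $\pair{\sigma_{jk}}{\sigma_{lr}}=0$ unless
$(l,r)=(k,j)$, and then it is $-\rho$, because two factors of
$\sigma\wedge\bar\sigma$ have been interchanged. Therefore
\[
\pair{\dot\sigma}{\sigma'}=\big(\tr p\;\overline{\tr p'}-q\big)\rho .
\]
Since $\pair\sigma\sigma=\rho$ is fixed, $\tr p$ and $\tr p'$ are imaginary. So the
first term is real, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:cartan}
For every real vector field $\zeta$ with compact support in $U$,
\[
\ii\int_U\pair{\sL_\zeta\sigma}{\sigma}=-\int_U\alpha(\zeta)\,\rho .
\]
\end{lem}

\begin{proof}
Put $\gamma=i_\zeta\sigma$, a form of type $(n-1,0)$. For reasons of type,
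$i_\zeta\nu\wedge\bar\sigma=0$ and $\gamma\wedge\bar\nu=0$. So \eqref{alpha} and its
conjugate give
\begin{align*}
i_\zeta d\sigma\wedge\bar\sigma
 &=\ii\,\alpha(\zeta)\,\sigma\wedge\bar\sigma-\ii\,\alpha\wedge\gamma\wedge\bar\sigma,\\
d\gamma\wedge\bar\sigma
 &=d(\gamma\wedge\bar\sigma)+\ii\,\alpha\wedge\gamma\wedge\bar\sigma .
\end{align*}
By Cartan's formula the left sides add up to $\sL_\zeta\sigma\wedge\bar\sigma$. Hence
$\pair{\sL_\zeta\sigma}{\sigma}-\ii\,\alpha(\zeta)\rho$ is the differential of a
compactly supported form.
\end{proof}

\begin{lem}\label{lem:stokes}
Let $\tau$ be a closed two-form and $\beta$ a one-form on $U$. If the function $H$ and
the vector field $\zeta$ have compact support in $U$, then
\[
\int_U\beta(\zeta)\,\tau^{[n]}+\int_U H\,d\beta\wedge\tau^{[n-1]}
=\int_U\beta\wedge(i_\zeta\tau+dH)\wedge\tau^{[n-1]}.
\]
\end{lem}

\begin{proof}
Expand the identities $i_\zeta(\beta\wedge\tau^{[n]})=0$ and
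$\int_U d(H\beta\wedge\tau^{[n-1]})=0$.
\end{proof}

\section{The moment map for the coupled cscK equations}\label{sec:moment}

We now prove Theorem \ref{thm:main}. Let $P\to M$ be the fibre product of the unit
circle bundles of $L_1,\dots,L_m$, a principal $\TT^m$-bundle. Regard $A_i$ as a
connection form on $P$ and set $\theta_i=\ii A_i$. This is a real invariant one-form
with $d\theta_i=\omega_i$. A tangent vector to $\sN$ at $(J,A)=(J,A_1,\dots,A_m)$ is a
pair $(B,b)$, where $B=\dot J$ and the $b_i=\dot\theta_i$ are real one-forms on $M$.
With $\lambda_i=V_0/V_i$, define
\begin{gather}
\mathbf I(B,b)=(JB,Jb_1,\dots,Jb_m),\nonumber\\
\Omega\big((B,b),(C,c)\big)
=-\sum_{i=1}^m\lambda_i\int_M b_i\wedge c_i\wedge\omega_i^{[n-1]}
+\frac14\int_M\tr(JBC)\,\rho.\label{Omega}
\end{gather}
As in \cite{DP}, the tangent space of $\sM$ consists of the solutions of its
linearized equations, and one passes to the smooth part of $\sM$ to have a manifold.
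Our arguments hold at every point, smooth or not.

\begin{lem}\label{lem:symplectic}
The form $\Omega$ is closed on $\sN$. The tangent spaces of $\sM$ are preserved by
$\mathbf I$, and on them $\Omega$ is compatible with $\mathbf I$. In particular,
$\Omega$ is symplectic on $\sM$.
\end{lem}

\begin{proof}
On constant vector fields $a,b,c$ of the affine space $\sA_i$, the exterior derivative
of the $i$-th term of \eqref{Omega} is
$-\lambda_i\int_M d(a\wedge b\wedge c\wedge\omega_i^{[n-2]})=0$. By Lemma
\ref{lem:algebra}, the last integrand at a point $x\in M$ is locally the pullback,
under $J\mapsto\sigma(x)$, of the constant two-form $-2\Im\pair\cdot\cdot$ on
$\Lambda^nT_x^*M\otimes\CC$. So $\Omega$ is closed.

In terms of any $(1,0)$-coframe $(e^j)$ with wedge product $\epsilon$, the equations
of $\sM$ are $de^j\wedge\epsilon=0$ and $\omega_i\wedge\epsilon=0$. At a point of
$\sM$ take $e^j=dz^j$. Along $(B,b)$ we may vary $e^j$ by the $(0,1)$-form
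$s^j=Be^j/(2\ii)$, and the linearized equations become
\[
\dbar s^j=0,\qquad
\dbar b_i^{0,1}\wedge\epsilon
+\omega_i\wedge\sum_j e^1\wedge\cdots\wedge s^j\wedge\cdots\wedge e^n=0,
\]
with $s^j$ in the $j$-th place. They are complex linear in $(s^j,b_i^{0,1})$, and
$\mathbf I$ multiplies each of these forms by $-\ii$. So $\mathbf I$ preserves the
tangent space. It also preserves $\Omega$, because $JBJ=B$ and each $\omega_i$ has type
$(1,1)$. Finally, since $B$ is symmetric and each $\omega_i$ is positive,
\[
\Omega\big((B,b),\mathbf I(B,b)\big)
=\sum_{i=1}^m\lambda_i\int_M|b_i|^2_{\omega_i}\,\omega_i^{[n]}
+\frac14\int_M\tr(B^2)\,\rho>0
\]
whenever $(B,b)\neq0$.
\end{proof}

The group $\sG$ consists of the $\TT^m$-equivariant diffeomorphisms $g$ of $P$ that
cover a Hamiltonian diffeomorphism $f$. It acts on $\sN$ by
$g\cdot(J,\theta)=((f^{-1})^*J,(g^{-1})^*\theta)$. This action preserves $\sM$ and,
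by change of variables, $\Omega$. An element $\xi\in\Lie(\sG)$ is an invariant vector
field on $P$ whose projection $\zeta$ to $M$ is Hamiltonian. We attach to it the
functions $H_0,\dots,H_m$ on $M$ given by
\begin{equation}\label{H}
dH_0=-i_\zeta\omega_0,\qquad H_i=\theta_i(\xi)\quad(1\le i\le m).
\end{equation}
Conversely, once $A$ is fixed, every tuple $(H_0,\dots,H_m)$ arises from exactly one
$\xi$: the function $H_0$ determines $\zeta$, and the others determine its lift. By
Cartan's formula, the infinitesimal action is $\xi\cdot(J,A)=-X_\xi$, where
\[
X_\xi=\big(\sL_\zeta J,(\sL_\xi\theta_i)_i\big),\qquad
\sL_\xi\theta_i=i_\zeta\omega_i+dH_i .
\]
Define
\begin{equation}\label{mu}
\mu_{(J,A)}(\xi)=\sum_{i=1}^m\int_M H_i\big(\lambda_i\omega_i^{[n]}-\rho\big)
+\int_M H_0\big(S_J-\tr_{\omega_0}\omega-\hat S\big)\rho .
\end{equation}
By the definition of $\hat S$, this is unchanged when a constant is added to $H_0$, so
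it depends only on $\xi$. It is equivariant, because pulling back $J$, $\theta$ and
$\xi$ by an element of $\sG$ pulls back every integrand by $f$. The central step is the
following.

\begin{thm}\label{thm:moment}
Let $(J_t,A_t)$ be a path in $\sN$ with velocity $(B,b)$ at $t=0$. Then, for every
$\xi\in\Lie(\sG)$,
\begin{equation}\label{identity}
\frac{d}{dt}\Big|_{t=0}\mu_{(J_t,A_t)}(\xi)=\Omega\big(X_\xi,(B,b)\big).
\end{equation}
\end{thm}

\begin{proof}
Both sides are linear in the tuple $(H_0,\dots,H_m)$ attached to $\xi$ at $t=0$. By a
partition of unity, we may assume that these functions have compact support in a ball
$U$. Then $\zeta$ and $\xi$ have compact support over $U$ as well. Choose unitary
coframes for $J_t$ on $U$, smoothly in $t$, and let $\sigma$ and $\alpha$ be as in
Section \ref{sec:forms}. Fix a trivialization $P|_U=U\times\TT^m$ with angular
coordinates $u_i$, and write
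\[
\theta_i=\vartheta_i-du_i,\qquad
\xi=\zeta+\sum_i\eta_i\frac{\partial}{\partial u_i},\qquad\text{so that}\qquad
H_i=\vartheta_i(\zeta)-\eta_i .
\]
Here the $\vartheta_i$ are one-forms on $U$ depending on $t$, whereas $\zeta$, $H_0$
and the $\eta_i$ do not depend on $t$.

Apply Lemma \ref{lem:stokes} with $\tau=\omega_0$, $H=H_0$ and
$\beta=\alpha-\sum_i\vartheta_i$. Its right side vanishes by \eqref{H}, and
$\tr_{\omega_0}d\beta=S_J-\tr_{\omega_0}\omega+n$. Hence
\[
\int_U H_0\big(S_J-\tr_{\omega_0}\omega+n\big)\rho
=-\int_U\alpha(\zeta)\rho+\sum_{i=1}^m\int_U(H_i+\eta_i)\rho .
\]
Substitute this in \eqref{mu}. The terms $\int H_i\rho$ cancel, and Lemma
\ref{lem:cartan} gives, for every $t$,
\begin{equation}\label{local}
\mu(\xi)=\sum_{i=1}^m\lambda_i\int_U H_i\,\omega_i^{[n]}
+\ii\int_U\pair{\sL_\zeta\sigma}{\sigma}
+\int_U\Big(\sum_{i=1}^m\eta_i-(n+\hat S)H_0\Big)\rho .
\end{equation}

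We now differentiate at $t=0$. The last term of \eqref{local} is constant. In the
first, $\dot H_i=b_i(\zeta)$ and $\dot\omega_i=db_i$, so Lemma \ref{lem:stokes} with
$(\tau,H,\beta)=(\omega_i,H_i,b_i)$ says that
\begin{equation}\label{first}
\frac{d}{dt}\int_U H_i\,\omega_i^{[n]}
=-\int_U\sL_\xi\theta_i\wedge b_i\wedge\omega_i^{[n-1]} .
\end{equation}
For the middle term, Stokes' theorem gives
$\int_U\pair{\sL_\zeta\dot\sigma}{\sigma}=-\int_U\pair{\dot\sigma}{\sL_\zeta\sigma}$.
Therefore
\begin{equation}\label{second}
\frac{d}{dt}\,\ii\int_U\pair{\sL_\zeta\sigma}{\sigma}
=-2\Im\int_U\pair{\sL_\zeta\sigma}{\dot\sigma}
=\frac14\int_U\tr\big(J(\sL_\zeta J)B\big)\rho .
\end{equation}
The last equality is Lemma \ref{lem:algebra}. It applies because the flow $f_s$ of
$\zeta$ preserves $U$ and $\omega_0$, so that $(f_s^*e^j)$ is a unitary coframe for
$f_s^*J$. Comparing \eqref{first} and \eqref{second} with \eqref{Omega} gives
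\eqref{identity}.
\end{proof}

It remains to find the zeros of $\mu$. Lemma \ref{lem:symplectic} and Theorem
\ref{thm:moment} show that $\mu$ restricts to an equivariant moment map on the
symplectic space $(\sM,\Omega)$. At a point of $\sM$, the $\omega_i$ are K\"ahler
forms for $J$ in the classes $2\pi c_1(L_i)$, and $S_J=S_{\omega_0}$. Since the
functions $H_0,\dots,H_m$ in \eqref{mu} are arbitrary, $\mu$ vanishes there exactly
when $\lambda_i\omega_i^n=\omega_0^n$ for all $i\geq1$ and
$S_{\omega_0}=\tr_{\omega_0}\omega+\hat S$. These are the equations \eqref{ccsck}, and
Theorem \ref{thm:main} is proved.\qed

\begin{rem}
Theorem \ref{thm:moment} assumes neither integrability nor positivity. For $m=0$ it is
the theorem of Fujiki and Donaldson on the whole of $\sJ$.
\end{rem}

\begin{rem}\label{rem:normalization}
In the arXiv version of \cite{DP}, the last term of \eqref{Omega} appears without the
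factor $\frac14$, and endomorphisms are multiplied on $TM$, which reverses the signs of
$JB$ and $\tr(JBC)$. Our proof covers every such normalization of $\Omega$. Indeed, if
$\frac14$ is replaced by any real number $\kappa$, take
$\beta=4\kappa\alpha-\sum_i\vartheta_i$ above. Then \eqref{identity} holds with $S_J$
replaced by $4\kappa S_J$ in \eqref{mu}, and with $\hat S$ adjusted accordingly. So
$\kappa=\frac14$, with our order of multiplication, is the normalization that produces
\eqref{ccsck}. This constant agrees with \cite[Theorem A]{GST}, and this order of
multiplication is also the one for which $\mathbf I$ preserves the tangent spaces of
$\sM$.
\end{rem}

\end{document}
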